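\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\title{Decomposing Products of Monomial Primes by Merging Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\Ass}{Ass}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Francisco, Mermin, and Schweig that writes a product of monomial primes as an intersection of prime powers. The proof is one induction, in which two factors are replaced by their sum, and it assumes no matching theory.
\end{abstract}

\maketitle

\section{Introduction} \label{s.introduction}

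A product of monomial primes has a primary decomposition that can be found by counting. If $a_{\p}$ of the factors are contained in the monomial prime $\p$, then the product lies in $\p^{a_{\p}}$, and it turns out to equal the intersection of these powers. This is the main theorem of Francisco, Mermin, and Schweig \cite[Theorem 3.1]{FMS}. From it they derive their other main result, which writes an intersection of prime powers as a quotient of two products \cite[Theorem 3.8]{FMS}, as well as the primary decompositions of principal $Q$-Borel ideals.

Several proofs are known. The one in \cite{FMS} attaches a bipartite graph to a monomial and appeals to Hall's Marriage Theorem. Conca and Herzog \cite[Lemma 3.2]{CH} had earlier decomposed all products of ideals of linear forms, by induction on both the number of factors and the number of variables, using a general linear form and bounds on saturation degrees. Herzog and Vladoiu \cite{HV} treat all polymatroidal ideals, using the linear resolutions of their localizations. These last two results are more general than that of \cite{FMS}, and we do not reprove them.

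Our proof rests on the fact that $y(\p+\q)\subseteq\p\q$ whenever $y$ lies in both $\p$ and $\q$. This lets us trade two factors for one, at the cost of a variable. We call on the inductive hypothesis once to find out which two factors to merge, and once more to handle the merged product. No other theorem is needed. In particular, the Marriage Theorem comes out as a special case, with none of the alternating paths, critical subfamilies, or submodular inequalities of its usual proofs.

Both steps have precedents in matching theory. Hall's own proof \cite{H} also begins by representing all of the sets but one. Deleting an element and merging two sets that contain it is a reduction of Karp and Sipser \cite{KS}, who apply it to an element lying in exactly two sets. What we add is the observation that the first step picks out a merge that preserves the hypothesis, however many sets contain the element. We do not know of an earlier use of this induction, though the literature on Hall's theorem is very large.

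Section~\ref{s.preliminaries} fixes notation. In Section~\ref{s.primary}, we prove the two main results of \cite{FMS}, as Theorems~\ref{primeproduct} and~\ref{colontheorem}, and compare the argument with the standard proofs of Hall's theorem. Section~\ref{s.principal}, which is not needed for those results, uses the same containment to recover the irredundant decompositions of \cite{FMS} and of Herzog, Rauf, and Vladoiu \cite{HRV}.

\section{Preliminary results} \label{s.preliminaries}

We work in the polynomial ring $S=k[x_1,\dots,x_n]$ over an arbitrary field. A \emph{monomial prime} is an ideal $\p$ generated by a set of variables, and $|\p|$ is the size of that set. Zeroth powers and empty products of ideals equal $S$. All of our ideals are monomial, so containments may be tested on monomials.

For a monomial $m=\prod x_i^{f_i}$, put $\deg_{\p}(m)=\sum_{x_i\in\p}f_i$. We use two immediate consequences of the definitions without comment.
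\begin{enumerate}
\item[(1):] $m\in\p^a$ if and only if $\deg_{\p}(m)\ge a$.
\item[(2):] $m\in\p_1\cdots\p_d$ if and only if $m=y_1\cdots y_d\,w$ for some variables $y_i\in\p_i$ and some monomial $w$.
\end{enumerate}

Theorem~\ref{colontheorem} is stated in terms of the M\"obius function $\mu$ of a finite poset $\Lambda$. We need only its inversion property \cite[Proposition 3.7.1]{S}: for integers $a_p$ and $e_p$ indexed by $\Lambda$, we have $e_p=\sum_{q\le p}\mu(q,p)a_q$ for all $p$ if and only if $a_p=\sum_{q\le p}e_q$ for all $p$.

\section{Prime power decompositions} \label{s.primary}

In the first theorem, $\p$ and $\q$ run over all monomial primes of $S$.

\begin{theorem}[{\cite[Theorem 3.1]{FMS}}]\label{primeproduct}
Given integers $e_{\p}\ge0$, put $I=\prod_{\p}\p^{e_{\p}}$ and $a_{\p}=\sum_{\q\subseteq\p}e_{\q}$. Then
\[
I=\bigcap_{\p}\p^{a_{\p}}
\qquad\text{and}\qquad
e_{\p}=\sum_{\q\subseteq\p}(-1)^{|\p|-|\q|}a_{\q}.
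\]
\end{theorem}

The only tool is the following textbook containment (see \cite[Chapter 1]{AM}).

\begin{lemma}\label{merge}
If $y\in\p\cap\q$, then $y(\p+\q)\subseteq\p\q$.
\end{lemma}

\begin{proof}
We have $y\p\subseteq\q\p$ and $y\q\subseteq\p\q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primeproduct}]
List the factors with repetition as $I=\p_1\cdots\p_d$. Then $a_{\p}$ is the number of factors contained in $\p$, so $I\subseteq\bigcap\p^{a_{\p}}$. We prove the reverse containment by induction on $d$, the case $d=0$ being trivial.

Let $m$ be a monomial in $\bigcap\p^{a_{\p}}$. Dropping the factor $\p_1$ raises no $a_{\p}$, so by induction $m\in\p_2\cdots\p_d$. Write $m=y_2\cdots y_d\,w$ with variables $y_i\in\p_i$. If $w\in\p_1$, then $m\in I$. Otherwise, since $m\in\p_1$, some $y_i$ lies in $\p_1$, say $y_2$. Put
\[
I'=(\p_1+\p_2)\,\p_3\cdots\p_d,
\]
and let $a'_{\p}$ be the number of these $d-1$ factors contained in $\p$. Then $\deg_{\p}(m/y_2)\ge a'_{\p}$ for every $\p$:
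\begin{enumerate}
\item[(1):] If $\p_1+\p_2\subseteq\p$, then $\deg_{\p}(m/y_2)\ge a_{\p}-1=a'_{\p}$.
\item[(2):] If $\p_1+\p_2\nsubseteq\p$, then $\deg_{\p}(m/y_2)\ge\deg_{\p}(y_3\cdots y_d)\ge a'_{\p}$.
\end{enumerate}
By induction $m/y_2\in I'$, so Lemma~\ref{merge} gives $m\in y_2I'\subseteq I$.

Finally, expand $\sum_{\q\subseteq\p}(-1)^{|\p|-|\q|}a_{\q}$. The coefficient of $e_{\p}$ is $1$, and for $\mathfrak r\subsetneq\p$ the coefficient of $e_{\mathfrak r}$ is $(1-1)^{|\p|-|\mathfrak r|}=0$.
\end{proof}

The first use of the inductive hypothesis matters, because an arbitrary merge can fail.

\begin{example}
In $k[a,b,c]$, take $\p_1=(a)$, $\p_2=(a,b)$, $\p_3=(a,c)$, and $m=abc$. The variable $a$ lies in all three factors. We cannot cancel it and merge $\p_2$ with $\p_3$, since $bc\notin(a)(a,b,c)$. The factorization with $y_2=a$, $y_3=c$, and $w=b$ tells us to merge $\p_1$ with $\p_2$ instead, and indeed $bc\in(a,b)(a,c)$.
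\end{example}

\begin{remark}\label{hall}
Let $A_1,\dots,A_d$ be sets of variables such that, for each $r$, any $r$ of the sets have at least $r$ elements in their union. Let $\p_i$ be generated by $A_i$, and let $m=x_1\cdots x_n$. Then $\deg_{\p}(m)=|\p|\ge a_{\p}$ for all $\p$, so $m\in\p_1\cdots\p_d$. As $m$ is squarefree, the $A_i$ have distinct representatives. This is Hall's theorem, so every complete proof of Theorem~\ref{primeproduct} includes a proof of it.

The standard proofs each need a step that is absent above. Hall \cite{H} needs a lemma on the elements common to all systems of representatives (see also \cite{C}). Halmos and Vaughan \cite{HaV} run two different reductions, according to whether some proper subfamily is critical, that is, has exactly as many elements as sets. Rado \cite{R} shrinks the sets by means of a submodular inequality, and Edmonds \cite{Ed} studies the rank of a matrix of indeterminates. The augmenting path proof, which is the closest to ours, grows an alternating tree and exchanges representatives along a path in it. Here the merged factor stands in for the tree, and Lemma~\ref{merge} for the exchange, so that neither has to be constructed.
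\end{remark}

The second main result follows by comparing degrees.

\begin{theorem}[{\cite[Theorem 3.8]{FMS}}]\label{colontheorem}
Suppose that $I=\bigcap_{\p\in\Lambda}\p^{a_{\p}}$, where the $a_{\p}$ are nonnegative integers and $\Lambda$ is a set of monomial primes containing the sum of any two of its members. Order $\Lambda$ by inclusion, with M\"obius function $\mu$, and for $\p\in\Lambda$ put $e_{\p}=\sum_{\q\in\Lambda,\ \q\subseteq\p}\mu(\q,\p)a_{\q}$. Then $I=(J:K)$, where
\[
J=\prod_{e_{\p}>0}\p^{e_{\p}}
\qquad\text{and}\qquad
K=\prod_{e_{\p}<0}\p^{-e_{\p}}.
\]
\end{theorem}

In \cite{FMS}, this quotient is also written $\prod\p^{e_{\p}}$.

\begin{proof}
For any monomial prime $\p$, let $b_{\p}$ and $c_{\p}$ count, with repetition, the factors of $J$ and of $K$ contained in $\p$. By M\"obius inversion, $a_{\p}=b_{\p}-c_{\p}$ for $\p\in\Lambda$. If $b_{\p}>0$, then the sum $\q$ of the factors of $J$ contained in $\p$ satisfies $\q\in\Lambda$, $\q\subseteq\p$, and $b_{\q}=b_{\p}$. Hence Theorem~\ref{primeproduct} gives $J=\bigcap_{\p\in\Lambda}\p^{b_{\p}}$.

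The factors of $K$ are nonzero, since $e_{(0)}=a_{(0)}\ge0$ if $(0)\in\Lambda$. The least value of $\deg_{\p}$ on the monomials of $K$ is $c_{\p}$; it is attained by taking a variable from each factor, outside $\p$ whenever possible. So a monomial $m$ satisfies $mK\subseteq J$ if and only if $\deg_{\p}(m)+c_{\p}\ge b_{\p}$ for all $\p\in\Lambda$, which says that $m\in I$.
\end{proof}

\section{Primary decompositions of principal $Q$-Borel ideals} \label{s.principal}

Lemma~\ref{merge} also shows which components in Theorem~\ref{primeproduct} are needed. Let $I=\p_1\cdots\p_d$, where $d\ge1$ and the $\p_i$ are nonzero monomial primes. Form a graph on $\{1,\dots,d\}$ by joining $i$ and $j$ when $\p_i$ and $\p_j$ share a variable. Call a nonempty set $T$ of vertices \emph{connected} if it induces a connected subgraph, and put $\p_T=\sum_{i\in T}\p_i$.

The next theorem is \cite[Theorem 4.7 and Corollary 4.10]{HRV}; see also \cite[Exercise 3.9]{E}. The monomial $u$ in the proof is a version of the spanning tree monomial in \cite[Theorem 4.3]{FMS}.

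\begin{theorem}\label{ass}
Let $\Gamma=\{\p_T: T\text{ is connected}\}$. Then $\Ass(S/I)=\Gamma$, and the primary decomposition $I=\bigcap_{\p\in\Gamma}\p^{a_{\p}}$ holds and is irredundant.
\end{theorem}

\begin{proof}
Let $m$ be a monomial in this intersection, and let $\q$ be any monomial prime. Let $T_1,\dots,T_s$ be the connected components of $\{i:\p_i\subseteq\q\}$. The primes $\p_{T_j}$ lie in $\q$, and no two of them share a variable, so
\[
\deg_{\q}(m)\ge\sum_j\deg_{\p_{T_j}}(m)\ge\sum_j|T_j|=a_{\q}.
\]
Thus $m\in I$ by Theorem~\ref{primeproduct}. This proves the decomposition. Since positive powers of $\p$ are $\p$-primary, it also shows that $\Ass(S/I)\subseteq\Gamma$.

Now let $\p=\p_T$ with $T$ connected. Adding to $T$ every $i$ with $\p_i\subseteq\p$ keeps it connected, so we may assume that $T$ has $t=a_{\p}$ elements. Renumber so that $T=\{1,\dots,t\}$ and, for $2\le i\le t$, the prime $\p_i$ shares a variable $y_i$ with $\p_1+\dots+\p_{i-1}$. For $i>t$, choose a variable $y_i\in\p_i$ outside $\p$. Put $u=y_2\cdots y_d$.

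Applying Lemma~\ref{merge} $t-1$ times gives $y_2\cdots y_t\,\p\subseteq\p_1\cdots\p_t$, so $u\p\subseteq I$. On the other hand $\deg_{\p}(u)=t-1$, so $(I:u)\subseteq(\p^t:u)=\p$. Therefore $\p=(I:u)$ is associated, and its component cannot be omitted.
\end{proof}

Let $Q$ be a poset on the variables. Following \cite{FMS}, a \emph{$Q$-Borel move} replaces one variable in a monomial by a variable below it in $Q$, and $\Q(m)$ is the smallest monomial ideal that contains $m$ and is closed under these moves. Let $A(m)$ denote the order ideal generated by the variables dividing $m$, and also the prime that this order ideal generates. A nonempty order ideal is \emph{connected} if it has no partition into two nonempty order ideals.

\begin{corollary}[{\cite[Theorem 4.3]{FMS}}]
For a monomial $m\ne1$, the associated primes of $S/\Q(m)$ are the connected order ideals of the form $A(m')$ with $m'\mid m$. Intersecting the powers $\p^{\deg_{\p}(m)}$ of these primes gives an irredundant primary decomposition of $\Q(m)$.
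\end{corollary}

\begin{proof}
Write $m=z_1\cdots z_d$ as a product of variables, and put $\p_i=A(z_i)$. The ideal $\p_1\cdots\p_d$ contains $m$, is closed under moves, and is generated by monomials obtained from $m$ by moves. So it equals $\Q(m)$.

The primes $\p_T$ are exactly the $A(m')$, with $m'=\prod_{i\in T}z_i$. Since $\p_T$ is an order ideal, it contains $\p_i$ if and only if it contains $z_i$, so $a_{\p_T}=\deg_{\p_T}(m)$. A partition of $T$ into two nonempty sets with no edge between them partitions $A(m')$ into two nonempty order ideals. Conversely, given such a partition of $A(m')$, each $A(z_i)$ with $i\in T$ lies wholly in the part containing $z_i$, and this disconnects $T$. Thus $T$ is connected if and only if $A(m')$ is, and Theorem~\ref{ass} applies.
\end{proof}

\begin{thebibliography}{HRV}

\bibitem[AM]{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, Reading, MA, 1969.

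\bibitem[C]{C} P. J. Cameron, Hall's marriage theorem. Preprint, 2025. {\tt arXiv:2503.23159}.

\bibitem[CH]{CH} A. Conca and J. Herzog, Castelnuovo-Mumford regularity of products of ideals. \emph{Collect. Math.} {\bf 54} (2003), no. 2, 137--152.

\bibitem[Ed]{Ed} J. Edmonds, Systems of distinct representatives and linear algebra. \emph{J. Res. Nat. Bur. Standards Sect. B} {\bf 71B} (1967), 241--245.

\bibitem[Ei]{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, New York, 1995.

\bibitem[FMS]{FMS} C. A. Francisco, J. Mermin, and J. Schweig, Generalizing the Borel property. \emph{J. Lond. Math. Soc. (2)} {\bf 87} (2013), no. 3, 724--740. Results are numbered as in the arXiv version.

\bibitem[H]{H} P. Hall, On representatives of subsets. \emph{J. London Math. Soc.} {\bf 10} (1935), 26--30.

\bibitem[HaV]{HaV} P. R. Halmos and H. E. Vaughan, The marriage problem. \emph{Amer. J. Math.} {\bf 72} (1950), 214--215.

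\bibitem[HRV]{HRV} J. Herzog, A. Rauf, and M. Vladoiu, The stable set of associated prime ideals of a polymatroidal ideal. \emph{J. Algebraic Combin.} {\bf 37} (2013), no. 2, 289--312.

\bibitem[HV]{HV} J. Herzog and M. Vladoiu, Monomial ideals with primary components given by powers of monomial prime ideals. \emph{Electron. J. Combin.} {\bf 21} (2014), no. 1. {\tt arXiv:1310.3409}.

\bibitem[KS]{KS} R. M. Karp and M. Sipser, Maximum matchings in sparse random graphs. In \emph{22nd Annual Symposium on Foundations of Computer Science}, IEEE, 1981, 364--375.

\bibitem[R]{R} R. Rado, Note on the transfinite case of Hall's theorem on representatives. \emph{J. London Math. Soc.} {\bf 42} (1967), 321--324.

\bibitem[S]{S} R. P. Stanley, \emph{Enumerative Combinatorics, Vol. 1}, Cambridge University Press, Cambridge, 1997.

\end{thebibliography}
\end{document}
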